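\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title[Long strings of last nonzero digits of $n!$]{On long strings of last nonzero digits of $n!$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the $k$ last nonzero digits of $n!$ in base $b$, where $n$ runs over $N$ terms of an arithmetic progression and $k$ grows with $N$. When the sequence of these strings is not automatic, we find the exact length at which the frequencies known for fixed $k$ cease to be valid. In all other bases we show that they remain valid, with a power saving, as long as the number of possible strings is at most $N^{1/2+\delta}$. For almost all starting points of the progression we reach the optimal range $N^{1-\eps}$.
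\end{abstract}
\maketitle

\section{Introduction} \label{sec:Introduction}

Let $b \geq 2$ and $k \geq 1$. If we delete the trailing zeros in the base-$b$ expansion of a positive integer $m$ and keep the last $k$ of the remaining digits, we obtain the number
$$\ell_{b,k}(m) = \frac{m}{b^{\nu_b(m)}} \bmod b^k,$$
where $b^{\nu_b(m)}$ is the highest power of $b$ dividing $m$. The distribution of $\ell_{b,k}(n!)$ was first examined in particular bases. Deshouillers and Luca \cite{DL10} counted the factorials which are sums of three squares, which is a question about $\ell_{4,2}(n!)$. Deshouillers and Ruzsa \cite{DR11} showed that $\ell_{12,1}(n!)$ takes each of the values $4$ and $8$ with frequency $1/2$. Lipka \cite{Li19} characterized the bases in which $\{\ell_{b,1}(n!)\}_{n \geq 0}$ is automatic. Sobolewski \cite{So19} extended this characterization to all $k$ and found the limiting frequency of every string, in every base and along every arithmetic progression. More recently, Deshouillers, Jelinek and Spiegelhofer \cite{DJS24} proved that the nine digits of frequency zero in base $12$ occur infinitely often, and bounded their counting functions from both sides by powers with exponents in $(0,1)$.

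In all of these works the length $k$ and the progression are fixed, while the number $N$ of terms tends to infinity. We ask how fast they can grow with $N$ before Sobolewski's frequencies stop describing the sequence. We are not aware of earlier results in this direction.

The frequencies certainly fail when there are many more than $N$ possible strings. A less obvious difficulty appears at $N^{1/2}$ strings. The morphism used in \cite{So19} records a residue of $n$ along with the last nonzero digits of $n!$, so the size of its alphabet is at least of the order of the square of the number of strings. Beyond $N^{1/2}$ strings, most letters do not occur among the first $N$ terms at all. A similar square-root barrier is familiar for factorials modulo a prime, where Hu \cite{Hu26} has recently passed it for the number of distinct residues. In Section \ref{sec:Main} we state an equidistribution theorem beyond this barrier, together with several results in optimal ranges.

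\section{Main results} \label{sec:Main}

Write $b = q_1 \cdots q_r$, where $q_i = p_i^{l_i}$ are powers of distinct primes. We order them so that $l_i(p_i-1)$ is nonincreasing, and in case of equality the larger prime comes first. Call the base $b$ \emph{automatic} if $r = 1$ or $l_1(p_1-1) > l_2(p_2-1)$. By \cite[Theorem 1]{So19}, these are exactly the bases for which $\{\ell_{b,k}(n!)\}_{n \geq 0}$ is an automatic sequence.

Call $a \in \{1, \ldots, b^k-1\}$ \emph{admissible} if $b \nmid a$ and $(b/q_1)^k \mid a$. Put
$$f_{b,k}(a) = \frac{p_1^{\nu_{p_1}(a) - kl_1 + 1}}{(p_1-1)l_1}$$
for admissible $a$, and $f_{b,k}(a) = 0$ otherwise. There are $q_1^k - q_1^{k-1}$ admissible numbers, and for each of them $f_{b,k}(a) \asymp q_1^{-k}$. For integers $c \geq 1$ and $d \geq 0$ let
\begin{align*}
A_{b,k}(a;N,c,d) &= |\{0 \leq n < N : \ell_{b,k}((cn+d)!) = a\}|, \\
D_{b,k}(N,c,d) &= \frac12 \sum_a \left| \frac{A_{b,k}(a;N,c,d)}{N} - f_{b,k}(a) \right|.
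\end{align*}
In this notation \cite[Theorem 2]{So19} says that $D_{b,k}(N,c,d) \to 0$ as $N \to \infty$ with $b,k,c,d$ fixed. Below, implied constants depend only on $b$ and $\eps$ unless stated otherwise.

Our first result goes beyond the square-root barrier.

\begin{thm} \label{thm:beyond}
Let $b$ be automatic. There exists $\delta = \delta(b) > 0$ such that
$$D_{b,k}(N,c,d) \ll N^{-\delta}$$
whenever $q_1^k \leq N^{1/2+\delta}$, $c \leq N^{\delta}$ and $d \geq 0$.
\end{thm}

The next theorem deals with large moduli $c$, with individual strings, and with typical starting points $d$.

\begin{thm} \label{thm:uniform}
Let $b$ be automatic and $\eps > 0$. There exists $\delta = \delta(b,\eps) > 0$ with the following properties.
\begin{enumerate}[(i)]
\item If $cq_1^{2k} \leq N^{1-\eps}$, then $D_{b,k}(N,c,d) \ll N^{-\delta}$ for all $d \geq 0$.
\item If $cq_1^{3k} \leq N^{1-\eps}$, then for all $d \geq 0$ and all admissible $a$ we have
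$$A_{b,k}(a;N,c,d) = f_{b,k}(a) N \left(1 + O(N^{-\delta})\right).$$
\item If $q_1^{k} \leq N^{1-\eps}$, then for all $c \geq 1$ and all integers $X \geq cN^2$ we have
$$\frac1X \sum_{0 \leq d < X} D_{b,k}(N,c,d) \ll N^{-\delta}.$$
\end{enumerate}
\end{thm}

The range of $k$ in (iii) is optimal up to $\eps$, since $N$ terms take at most $N$ values and hence $D_{b,k}(N,c,d) \geq 1 - O(Nq_1^{-k})$. Example \ref{ex:modulus} below shows that the exponent of $c$ in (i) and (ii) cannot be lowered in general. We also obtain at once bounds for the first occurrence of a string.

\begin{cor} \label{cor:first}
Let $b$ be automatic. Every admissible $a$ equals $\ell_{b,k}(n!)$ for some $n \ll q_1^{(3+\eps)k}$. For some $\delta = \delta(b) > 0$, all but a proportion $O(q_1^{-\delta k})$ of them occur already for $n \ll q_1^{(2-\delta)k}$.
\end{cor}

In the remaining bases we can locate the transition exactly. If $b$ is not automatic, then $q_1 < q_2$, because $(\log p)/(p-1)$ decreases with $p$. Define positive constants $\kappa$ and $\sigma$ by
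$$\kappa = \frac12 \left( \frac{1}{\log q_1} - \frac{1}{\log q_2} \right), \qquad \sigma^2 = \sum_{i=1}^{2} \frac{p_i+1}{12\, l_i (p_i-1) \log q_i},$$
and let $\Phi$ be the standard normal distribution function.

\begin{thm} \label{thm:threshold}
Assume that $b$ is not automatic. Then, as $N \to \infty$, we have uniformly for all $k \geq 1$
\begin{equation} \label{eq:gauss}
D_{b,k}(N,1,0) = \Phi\left( \frac{k - \kappa \log N}{\sigma \sqrt{\log N}} \right) + o(1).
\end{equation}
Moreover, fix $c,d$ and $\eps > 0$, and allow the constants to depend on them. There exists $\delta > 0$ with the following properties.
\begin{enumerate}[(i)]
\item If $k \leq (\kappa - \eps)\log N$, then $D_{b,k}(N,c,d) \ll N^{-\delta}$.
\item If $k \geq (\kappa + \eps)\log N$, then $1 - D_{b,k}(N,c,d) \ll N^{-\delta}$.
\item If $k \leq (\kappa - \eps)\log N$ and $q_1^{3k} \leq N^{1-\eps}$, then $A_{b,k}(a;N,c,d) \sim f_{b,k}(a)N$, uniformly in $k$ and in admissible $a$.
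\end{enumerate}
\end{thm}

When $q_2 \leq q_1^3$, the second assumption in (iii) follows from the first.

\begin{ex}
For $b = 12$ we have $q_1 = 3$, $q_2 = 4$, $\kappa = 0.0944\ldots$ and $\sigma = 0.4918\ldots$. Thus every admissible string of length $k \leq 0.094 \log N$ occurs among the first $N$ terms with its expected frequency. On the other hand, for $k \geq 0.095 \log N$ almost all of these terms are strings whose limiting frequency is zero.
\end{ex}

\begin{ex} \label{ex:modulus}
Let $b = p \geq 5$ be prime, $N = p^j$ and $c = d = N-1$. For $n < N$ the digits of $cn+d = p^j n + (p^j-1-n)$ form pairs $i, p-1-i$. Modulo $p$, the number $\ell_{p,1}(m!)$ is up to sign the product of the factorials of the digits of $m$, and $i!\,(p-1-i)! \equiv \pm 1$. Hence $\ell_{p,1}((cn+d)!) \in \{1,p-1\}$ for all $n < N$, although each nonzero digit has limiting frequency $1/(p-1)$.
\end{ex}

We expect that for automatic $b$ and fixed $c,d$ the conclusion of Theorem \ref{thm:beyond} holds in the whole range $q_1^k \leq N^{1-\eps}$. We prove this only on average over $d$, and we do not compute the value of $\delta$ in Theorem \ref{thm:beyond}.

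\section{Preliminaries} \label{sec:Preliminaries}

From now on $p = p_1$, $l = l_1$ and $q = q_1$. The symbol $\E$ denotes the average with respect to the uniform (Haar) probability measure. A function is \emph{$1$-bounded} if its absolute value is at most $1$.

We work in the compact abelian group
$$G = \Q_p^{\times}/b^{\Z}.$$
Each of its elements has a unique representative $y$ with $0 \leq \nu_p(y) < l$. For $j \geq 1$ the group $U_j = 1 + p^j\Z_p$ embeds in $G$ with index $l(p-1)p^{j-1}$. For a character $\omega$ of $U_j$ put
$$P_\omega f(y) = \E_{u \in U_j} f(yu)\overline{\omega(u)}.$$
This is the orthogonal projection of $L^2(G)$ onto the span of the characters extending $\omega$, and it preserves $1$-boundedness. For the trivial character of $U_j$ we denote it by $E_j$. Fix an additive character $\psi$ of $\Q_p$ with kernel $\Z_p$. For $j \geq 2$ the $p$-adic logarithm maps $U_j$ isomorphically onto $p^j\Z_p$. Hence every character of $G$ has the form $u \mapsto \psi(\xi \log u)$ on $U_2$, and it is trivial on $U_j$ if and only if $|\xi|_p \leq p^j$.

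Let $\cO$ be the ring of power series whose coefficients lie in $\Z_p$ and tend to $0$, and let $\|P\|$ be the largest absolute value of a coefficient of $P$. If $P \in \cO$, then $P^{[j]} = P^{(j)}/j! \in \cO$. By the Weierstrass preparation theorem, a nonzero $P \in \cO$ satisfies $|P(x)|_p = \|P\|\,|P_0(x)|_p$ on $\Z_p$, where $P_0$ is a monic polynomial whose degree is the last index at which the norm is attained. The norm and this degree are locally constant functions of $P \neq 0$. Therefore, for every compact set $\mathcal{P} \subset \cO \setminus \{0\}$ there is $\eta > 0$ such that
\begin{equation} \label{eq:sublevel}
\operatorname{meas}\{x \in \Z_p : |P(x)|_p \leq y\} \ll_{\mathcal{P}} y^{\eta} \qquad (P \in \mathcal{P},\ y > 0).
\end{equation}

We use the basic properties of the Shannon entropy $H$, Birkhoff's theorem and the ergodic decomposition (see \cite{Wa82}). In particular, $R$ consecutive terms of a stationary process over a finite alphabet have entropy $hR + o(R)$, where $h$ is the entropy of the process.

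Finally, let $s_{p_i}(m)$ be the sum of base-$p_i$ digits of $m$. Legendre's formula gives
\begin{equation} \label{eq:legendre}
\nu_{q_i}(m!) = \left\lfloor \frac{m - s_{p_i}(m)}{l_i(p_i-1)} \right\rfloor.
\end{equation}
Put
$$\Delta_i(m) = \frac{s_{p_i}(m)}{l_i(p_i-1)} - \frac{\log N}{2\log q_i}.$$
By Hoeffding's inequality \cite{Ho63}, for fixed $C, \eps > 0$ there is $\delta > 0$ such that $|\Delta_i(m)| \leq \eps \log N$ for all but $O(N^{1-\delta})$ integers $0 \leq m \leq CN$. Drmota \cite{Dr01} proved that the digit sums in two coprime bases are asymptotically independent and normal. In our notation, if $m$ is uniform in $[0,N)$, then $(\Delta_1(m), \Delta_2(m))/\sqrt{\log N}$ converges in law to a pair of independent centered normal variables with variances $(p_i+1)/(12\,l_i(p_i-1)\log q_i)$.

\section{Proofs} \label{sec:proofs}

We first transfer the problem to $G$. The following lemma is a variant of \cite[Lemma 1]{So19}.

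\begin{lem} \label{lem:reduction}
There is a $U_{kl}$-invariant map $\beta_k$ from $G$ to the admissible numbers such that $\beta_k^{-1}(a)$ has measure $f_{b,k}(a)$ and the following holds. If a positive integer $m$ satisfies
\begin{equation} \label{eq:valuations}
\nu_{q_i}(m) \geq \nu_q(m) + k \qquad (2 \leq i \leq r),
\end{equation}
then $\ell_{b,k}(m) = \beta_k(m)$. Otherwise $\ell_{b,k}(m)$ is not admissible.
\end{lem}
\begin{proof}
For $0 \leq \nu_p(y) < l$ let $\beta_k(y)$ be the residue modulo $b^k$ which is congruent to $y$ modulo $q^k$ and to $0$ modulo $(b/q)^k$. The condition $\beta_k(y) = a$ prescribes $\nu_p(y)$, and it prescribes the unit part of $y$ modulo $p^{kl - \nu_p(a)}$. This gives the stated measure.

Let $m' = m/b^{\nu_b(m)}$. Both \eqref{eq:valuations} and the admissibility of $\ell_{b,k}(m)$ are equivalent to $(b/q)^k \mid m'$. In that case $q \nmid m'$, so $m'$ is the chosen representative of $m$ in $G$.
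\end{proof}

The distribution of $n!$ in $G$ is governed by the following functions. Let $\Omega$ be the space of sequences $t = (t_1,t_2,\ldots)$ of base-$p$ digits, and put $[t]_j = t_1p^{j-1} + \cdots + t_j$. Define
\begin{equation} \label{eq:B}
B_t(x) = \prod_{j \geq 1} \ \prod_{\substack{1 \leq i \leq [t]_j \\ p \nmid i}} \left( 1 + \frac{p^j x}{i} \right), \qquad \Psi_t = \log B_t, \qquad \phi_t = \Psi_t'.
\end{equation}
All three belong to $\cO$, and modulo $p^j\cO$ they depend only on $t_1, \ldots, t_j$. We write $t = (w,\tau)$ if $t$ consists of a finite word $w$, say of length $n$, followed by $\tau \in \Omega$. The letter $w$ then also stands for the integer $[t]_n$, while $B_w$ and $\phi_w$ refer to the word $w$ followed by zeros.

\begin{lem} \label{lem:basic}
\begin{enumerate}[(a)]
\item If $a = [t]_n$, then $\binom{p^nx+a}{a} \equiv B_t(x) \pmod{p^n\cO}$.
\item If $t = (w,\tau)$ and $w$ has length $n$, then
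$$B_t(x) = B_w(x)\frac{B_\tau(p^nx+w)}{B_\tau(w)}, \qquad \phi_t(x) = \phi_w(x) + p^n\phi_\tau(p^nx+w).$$
\item If $t \neq t'$, then no nontrivial linear combination of $\phi_t - \phi_{t'}$ and its derivatives is constant.
\end{enumerate}
\end{lem}
\begin{proof}
The binomial coefficient equals $\prod_{i \leq a}(1 + p^nx/i)$, which is the part of the product \eqref{eq:B} with $j \leq n$. This gives (a). The factors of $B_t/B_w$ are
$$1 + \frac{p^{n+j}x}{p^jw+i} = \frac{1 + p^j(p^nx+w)/i}{1 + p^jw/i} \qquad (j \geq 1,\ 1 \leq i \leq [\tau]_j,\ p \nmid i),$$
which gives (b). For (c), note that $B_t$ is an entire function on $\mathbb{C}_p$ whose zeros are those of its factors. If $t$ and $t'$ first differ at position $j$, say $t_j > t_j'$, then $-[t]_j/p^j$ is a zero of $B_t$ but not of $B_{t'}$. So $\phi_t - \phi_{t'}$ extends to a meromorphic function with a pole, and so does every combination in question.
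\end{proof}

The rest of the argument has two parts. In the first one we show that $\phi_t(x)$ does not concentrate in residue classes, and deduce bounds for sums of $\chi(n!)$, where $\chi$ is a character of $G$. This suffices for Theorems \ref{thm:uniform} and \ref{thm:threshold}. In the second part we prove a multilinear estimate (Proposition \ref{prop:multilinear}), which lets us use a fourth moment in the proof of Theorem \ref{thm:beyond}.

The values of $\phi_t$ are rescaled harmonic sums, and counting problems for such sums were considered by Sanna \cite{Sa16}. The next lemma plays the role of the transversality and partial captivity conditions of Tsujii \cite{Ts08} and Faure \cite{Fa11}. Its proof uses Furstenberg's construction of a stationary process from a tree \cite{Fu70}, and an entropy count in the spirit of Ledrappier \cite{Le92}.

\begin{lem} \label{lem:concentration}
Let $\rho(n)$ be the maximum, over $x,y \in \Z_p$, of the number of words $w$ of length $n$ with $\phi_w(x) \equiv y \pmod{p^n}$. Then $\rho(n) = p^{o(n)}$.
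\end{lem}
\begin{proof}
On the space of two-sided digit sequences $(t_j)_{j \in \Z}$, with the left shift $S$, put
$$X = \sum_{i \geq 0} t_{-i}p^i, \quad T = (t_1,t_2,\ldots), \quad T_j = (t_1,\ldots,t_j), \quad Y = \phi_T(X).$$
By Lemma \ref{lem:basic}(b) we have
\begin{equation} \label{eq:shift}
X \circ S^j = p^jX + [T]_j, \qquad Y = \phi_{T_j}(X) + p^j\, Y \circ S^j.
\end{equation}
Thus $(X,Y) \circ S^j$ and $(X,Y,T_j)$ determine each other.

Suppose that $\log\rho(n) \geq \alpha n$ for some $\alpha > 0$ and infinitely many $n$. For such $n$ take $x,y$ attaining the maximum. Consider a random sequence with $X = x$, with $T_n$ uniform among the words counted by $\rho(n)$, and with zeros afterwards. Let $\mu_n$ be the law of its image under $S^j$, where $j$ is independent and uniform in $[0,n)$. Fix $R \geq 1$. For $j \leq n-R$ the pair $(X,Y) \circ S^j \bmod p^R$ is a function of $T_j$, by \eqref{eq:shift}. Conditioning on $j$, we get
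$$H_{\mu_n}\big(t_1 \mid (X,Y) \bmod p^R\big) \geq \frac1n \sum_{j=0}^{n-R} H(t_{j+1} \mid T_j) \geq \alpha - \frac{R\log p}{n}.$$
A weak limit point $\mu$ of the measures $\mu_n$ is $S$-invariant. The left side involves only finitely many digits, so we may pass to the limit and then let $R \to \infty$. This gives $H_\mu(t_1 \mid X,Y) \geq \alpha$. The ergodic component of a sequence is almost surely determined by $X$, so this entropy is the average of the corresponding entropies of the components. After changing $\alpha$, we may therefore assume that $\mu$ is ergodic and $H_\mu(t_1 \mid X,Y) = \alpha > 0$.

Let $I = -\log\mu(t_1 \mid X,Y)$ be the conditional information function. By \eqref{eq:shift} and the chain rule,
$$-\log\mu(T_R \mid X,Y) = \sum_{j=0}^{R-1} I \circ S^j.$$
The right side has mean $\alpha R$ and tends to infinity almost surely. Let $T'$ be a conditionally independent copy of $T$ given $(X,Y)$. It follows that $H(T_R' \mid X,T) = \alpha R$ and that $T' \neq T$ almost surely.

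Now $X$ is a zero of $\phi_T - \phi_{T'}$, of finite multiplicity $m$ by Lemma \ref{lem:basic}(c). Let $P \in \cO$ be the $(m-1)$-th derivative of this series, and let $v = \nu_p(P'(X)) < \infty$. Consider two outcomes with the same $m$, $v$, $X \bmod p^{v+1}$, $T_R$ and $T_R'$. Their series $P, \widetilde P$ are congruent modulo $p^R$, so their zeros $X, \widetilde X$ satisfy
$$v + \nu_p(\widetilde X - X) = \nu_p(P(\widetilde X)) \geq R.$$
Hence, on the event that $m,v \leq C$, the words $T_R, T_R'$ leave $O_C(1)$ possibilities for $X \bmod p^R$. The probability of this event tends to $1$ with $C$, and so $H(X \bmod p^R \mid T_R,T_R') = o(R)$. If $h$ is the entropy of $\mu$, we obtain
$$H(X \bmod p^R, T_R, T_R') \leq H(T_R) + H(T_R') + o(R) = 2hR + o(R).$$
However, the left side is at least
$$H(X \bmod p^R, T_R) + H(T_R' \mid X,T) = 2hR + \alpha R + o(R),$$
a contradiction.
\end{proof}

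Let $\chi$ be a character of $G$. Its \emph{modulus} is $Q = p^K$, where $K \geq 1$ is minimal such that $\chi$ is trivial on $U_K$. Let $\cF$ be the set of complex functions $F$ on the nonnegative integers which satisfy $F(x+Q) = \theta F(x)$ for some \emph{multiplier} $\theta$ with $|\theta| = 1$. Put $\|F\|_2^2 = \E_{x<Q}|F(x)|^2$ and
$$\cL F(x) = \cL_\chi F(x) = \frac1p \sum_{i=0}^{p-1} \chi\left( \frac{(px+i)!}{x!} \right) F(px+i).$$
Iterating, we get
\begin{equation} \label{eq:iterate}
\cL^jF(x) = \frac{1}{p^j} \sum_{a=0}^{p^j-1} \chi\left( \frac{(p^jx+a)!}{x!} \right) F(p^jx+a).
\end{equation}
The number $(px+i)!/x!$ is $p^x$ times the product of the integers up to $px+i$ not divisible by $p$. Replacing $x$ by $x+Q$ multiplies it by $p^Q$ and by a unit whose residue modulo $Q$ does not depend on $x$ or $i$. By induction on $j$ we obtain the following property:
\begin{itemize}
\item[$(*)$] for $F \in \cF$, the summands in \eqref{eq:iterate} belong to $\cF$ as functions of $x$, and they have a common multiplier.
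\end{itemize}
In particular $\cL$ maps $\cF$ to itself. The Cauchy--Schwarz inequality gives $\|\cL F\|_2 \leq \|F\|_2$.

\begin{prop} \label{prop:operator}
The bound
\begin{equation} \label{eq:decay}
\|\cL^jF\|_2 \ll p^{-\alpha j}\|F\|_2 \qquad (F \in \cF,\ j \geq 0)
\end{equation}
holds uniformly in each of the following cases:
\begin{enumerate}[(a)]
\item $\alpha = 1/2 - \eps$, and the modulus of $\chi$ is sufficiently large in terms of $p$ and $\eps$;
\item $\alpha = \alpha_0$ for a suitable $\alpha_0 = \alpha_0(b) \in (0,1/2)$, and $\chi$ is nontrivial.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By Lemma \ref{lem:concentration}, fix $n \geq 1$ with $\rho(n) \leq p^{2\eps n}$. Assume that $K \geq 2n$, and write $x = x_0 + p^{K-n}z$ with $x_0 < p^{K-n}$ and $z < p^n$. Treating $a < p^n$ as a word of length $n$, we have by Lemma \ref{lem:basic}(a) and Taylor's formula
$$\binom{p^nx+a}{a} \equiv \binom{p^nx_0+a}{a}\left(1 + p^{K-n}z\phi_a(x_0)\right) \pmod{p^K}.$$
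Also $F(p^nx+a) = \theta^zF(p^nx_0+a)$, and $\psi_0(u) = \chi(1+p^{K-n}u)$ is a faithful character of $\Z/p^n\Z$. Hence
$$|\cL^nF(x)| = p^{-n}\Big| \sum_{a<p^n} C_a\, \psi_0(z\phi_a(x_0)) \Big|,$$
where $C_a$ does not depend on $z$ and $|C_a| = |F(p^nx_0+a)|$. Group the terms according to $\phi_a(x_0) \bmod p^n$. By Parseval's identity and the Cauchy--Schwarz inequality, the mean square over $z$ is at most $\rho(n)p^{-2n}\sum_a|C_a|^2$. Averaging over $x_0$ gives $\|\cL^nF\|_2^2 \leq \rho(n)p^{-n}\|F\|_2^2$, and it remains to iterate.

(b) By (a) with $\eps = 1/4$, only finitely many characters remain, so we may fix $\chi$. Choose a positive integer $v$ with $\chi(v) \neq 1$, put $a_1 = Q^2$, $a_2 = vQ^2$, and take $n$ with $p^n > Qa_2$. For $m = p^nx + a_i$ we have
$$\chi\left( \frac{m!}{(m-Q)!} \right) = \chi(a_i)\prod_{j=1}^{Q-1}\chi(-j).$$
So in $\cL^nF(x)$ the summand with $a = a_i$ is $\theta'\chi(a_i)$ times the summand with $a = a_i - Q$, where $|\theta'| = 1$ and $\theta'$ does not depend on $i$. For at least one $i$ we have $|\theta'\chi(a_i) - 1| \geq |\chi(v)-1|/2$. Therefore $\sup|\cL^nF| \leq (1-\eta)\sup|F|$ with some $\eta = \eta(\chi) > 0$. The claim follows, since $\|F\|_2 \leq \sup|F| \leq Q^{1/2}\|F\|_2$.
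\end{proof}

We now pass to arithmetic progressions.

\begin{prop} \label{prop:sums}
Suppose that $\chi$ has modulus $Q$ and satisfies \eqref{eq:decay} with $0 < \alpha < 1/2$. For $|\zeta| = 1$ put $S_\chi(d) = \sum_{0 \leq n < N}\chi((cn+d)!)\zeta^n$. Then
$$S_\chi(d) \ll N\left( \frac{cQ}{N} \right)^{\alpha}, \qquad \E_{d<X}|S_\chi(d)|^2 \ll N^{2-2\alpha} \quad (X \geq cNQ).$$
The constants depend only on $p$ and on the constant in \eqref{eq:decay}.
\end{prop}
\begin{proof}
More generally, we estimate the sum of $\chi(m!)F(m)$ over $m \equiv d \pmod c$ in $I = [d,d+cN)$, where $F \in \cF$ and $|F| = 1$. Put
$$T_j(x,e) = \Big| \sum_{\substack{0 \leq a < p^j \\ a \equiv e \ (\mathrm{mod}\ c)}} \chi((p^jx+a)!)F(p^jx+a) \Big|.$$
By $(*)$ this is a function on $\Z/Q\Z \times \Z/c\Z$. Let $F_\eta(m) = F(m)\eta^m$. Parseval's identity gives
$$\E_{x,e}T_j(x,e)^2 = (p^j/c)^2\sum_{\eta^c=1}\|\cL^jF_\eta\|_2^2.$$
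Let $j_0 \geq 0$ be minimal with $p^{j_0} \geq c$. As $T_{j_0} \leq p$, the sum on the right is at most $p^2$ for $j = j_0$. Applying \eqref{eq:decay} to the functions $\cL^{j_0}F_\eta$, we get
\begin{equation} \label{eq:meansquare}
\E_{x,e}T_j(x,e)^2 \ll (p^j/c)^{2-2\alpha} \qquad (j \geq j_0).
\end{equation}

Partition $I$ into maximal blocks of the form $[p^jx,p^j(x+1))$. Each of them has $p^j \leq cN$ and $x = \lfloor y/p^j \rfloor + i$, where $y \in \{d,d+cN\}$ and $|i| < p$. Its contribution has absolute value $T_j(x,d-p^jx)$. The blocks with $j < j_0$ contain $O(1)$ terms of the progression in total. Fix $j \geq j_0$, $i$, and one of the two choices of $y$. As $d$ runs over $Qp^j$ consecutive integers, the pair $(x \bmod Q,\ d-p^jx \bmod c)$ takes each value at most $2p^j/c$ times. The second bound now follows from \eqref{eq:meansquare} and Minkowski's inequality.

For the first bound we may assume that $cQ \leq N$. We may also assume that $p \nmid c$. Indeed, otherwise all $m$ have the same last digit $i$, and by $(*)$ the substitution $m = pm'+i$ gives a sum of the same kind with modulus $c/p$. Let $u$ be minimal with $p^u \geq cQ$. Split a block with $j \geq j_0+u$ into $p^u$ blocks $[p^{j-u}x', p^{j-u}(x'+1))$. By the Chinese Remainder Theorem, the pair $(x' \bmod Q,\ d-p^{j-u}x' \bmod c)$ takes each value at most $p$ times. By \eqref{eq:meansquare}, the block contributes
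$$\ll p^u(p^{j-u}/c)^{1-\alpha} \ll (p^j/c)^{1-\alpha}(cQ)^{\alpha}.$$
The blocks with $j < j_0+u$ contain $O(cQ)$ terms in total. Summing over $j$ completes the proof.
\end{proof}

Let
$$D_K^*(N,c,d) = \sup_f \big| \E_{n<N}f((cn+d)!) - \E_{y \in G}f(y) \big|,$$
where $f$ runs over the $1$-bounded $U_K$-invariant functions on $G$.

\begin{prop} \label{prop:equidistribution}
For every base $b$ and $\eps > 0$ there is $\delta > 0$ with the following properties.
\begin{enumerate}[(a)]
\item If $cp^{2K} \leq N^{1-\eps}$, then $D_K^*(N,c,d) \ll N^{-\delta}$.
\item If $cp^{3K} \leq N^{1-\eps}$, $f \geq 0$ is $U_K$-invariant and $|\zeta| = 1$, then
$$\E_{n<N}f((cn+d)!)\zeta^n = \E_{y \in G}f(y) \cdot \left( \E_{n<N}\zeta^n + O(N^{-\delta}) \right).$$
\item If $p^K \leq N^{1-\eps}$ and $X \geq cN^2$, then $\E_{d<X}D_K^*(N,c,d) \ll N^{-\delta}$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $\eps < 1$. Apply Proposition \ref{prop:sums} to the $O(p^K)$ nontrivial characters of $G/U_K$. By Proposition \ref{prop:operator} we can take $\alpha = 1/2 - \eps/4$, except for $O(1)$ characters of bounded modulus, where we take $\alpha = \alpha_0$. This gives
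\begin{align*}
\sum_{\chi \neq 1}|S_\chi(d)/N|^2 &\ll (c/N)^{2\alpha_0} + cp^{2K}N^{-1+\eps/2}, \\
\sum_{\chi \neq 1}|S_\chi(d)/N| &\ll (c/N)^{\alpha_0} + (cp^{3K}N^{-1+\eps/2})^{1/2},
\end{align*}
and, under the assumptions of (c),
$$\E_{d<X}\sum_{\chi \neq 1}|S_\chi(d)/N|^2 \ll N^{-2\alpha_0} + p^KN^{-1+\eps/2}.$$
It remains to expand $f$ in characters. In (a) and (c) we use $\sum_\chi|\hat f(\chi)|^2 \leq 1$, and in (b) we use $|\hat f(\chi)| \leq \E_yf(y)$.
\end{proof}

We turn to the second part of the argument. It starts with an estimate for an oscillatory integral.

\begin{lem} \label{lem:oscillation}
For each $s \geq 2$ there is $\eta_s > 0$ with the following property. Let $\lambda_1,\ldots,\lambda_{s-1} \in \Q_p$ satisfy $\lambda = \max_j|\lambda_j|_p \geq 1$, and put $A_t = \sum_j\lambda_j\Psi_t^{[j]}$. Then for every measurable $1$-bounded function $W$ on $\Omega$ we have
$$\E_{x \in \Z_p}\big| \E_{t \in \Omega}W(t)\psi(A_t(x)) \big|^2 \ll_s \lambda^{-\eta_s}.$$
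\end{lem}
\begin{proof}
The left side is at most $\E_{t,t'}|\E_x\psi(A_t(x) - A_{t'}(x))|$. Let $t = (w,\tau)$ and $t' = (w,\tau')$, where $w$ has length $e$ and $\tau_1 \neq \tau_1'$. The pairs with $p^e > \lambda^{\eta_s}$ have measure at most $\lambda^{-\eta_s}$, so assume that $p^e \leq \lambda^{\eta_s}$. By Lemma \ref{lem:basic}(b),
$$A_t(x) - A_{t'}(x) = \lambda'P(p^ex+w), \qquad |\lambda'|_p \geq \lambda p^{-se},$$
where $P = \sum_{j=1}^{s-1}v_j(\Psi_\tau - \Psi_{\tau'})^{[j]}$ and $\max_j|v_j|_p = 1$. The series $P$ of this form make up a compact subset of $\cO$. None of them is constant by Lemma \ref{lem:basic}(c), so their derivatives satisfy \eqref{eq:sublevel} with some $\eta > 0$.

Let $n$ be minimal with $p^{2n} \geq |\lambda'|_p$. If $\eta_s$ is small, then $n \geq e$. On a coset $x+p^n\Z_p$ the function $\psi(\lambda'P)$ is a constant times an additive character, and its mean vanishes unless $|\lambda'P'(x)|_p \leq p^n$. Therefore
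$$|\E_x\psi(\lambda'P(p^ex+w))| \ll p^e|\lambda'|_p^{-\eta/2} \leq \lambda^{-\eta_s},$$
provided that $\eta_s$ is small enough.
\end{proof}

For distinct integers $z_1,\ldots,z_s$, a measurable function $W$ on $\Omega$ and functions $f_1,\ldots,f_s$ on $G$, put
$$\Lambda_W(f_1,\ldots,f_s) = \E_{t \in \Omega}\,\E_{y \in G}\,W(t)\prod_{i=1}^sf_i(yB_t(z_i)).$$
We will show that this form is small when one of the functions oscillates rapidly. Related smoothing inequalities over the reals were studied by Christ \cite{Ch20}. The induction on $s$ and the use of dual functions are borrowed from Peluse's degree lowering \cite{Pe19}. Here the variable $t$ does not enter smoothly, and we use instead the weak interaction between its distant digits. The weight $W$ is needed only for the induction.

\begin{prop} \label{prop:multilinear}
For each $s \geq 1$ there is $\gamma_s \in (0,1)$ with the following property. Let $K \geq 1/\gamma_s$ and $|z_i - z_j| \leq p^{\gamma_sK}$ for all $i,j$. Let $W$ be $1$-bounded and independent of the digits $t_j$ with $j \leq (1-\gamma_s)K$. Let $f_1,\ldots,f_s$ be $1$-bounded and $U_K$-invariant, with $E_{K-1}f_i = 0$ for some $i$. Then
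$$|\Lambda_W(f_1,\ldots,f_s)| \leq p^{-\gamma_sK}.$$
\end{prop}
\begin{proof}
For $s = 1$ the form vanishes. Let $s \geq 2$, put $\gamma = \gamma_{s-1}$, and suppose that no $\gamma_s$ exists. Then there is a sequence of data with $K \to \infty$ such that $|z_i-z_j| \leq p^{o(K)}$, the weight $W$ is independent of the first $K - o(K)$ digits, $E_{K-1}f_1 = 0$, and
\begin{equation} \label{eq:large}
|\Lambda_W(f_1,\ldots,f_s)| \geq p^{-o(K)}.
\end{equation}
All objects below vary along this sequence. We keep $W$ and the $z_i$, and we modify the functions a bounded number of times.

Let $K/(2s) \leq L < K$. We say that a tuple of $1$-bounded functions has \emph{level $L$} if it satisfies \eqref{eq:large} and $f_i = P_{\omega_i}f_i$ for some characters $\omega_i$ of $U_L$, all trivial on $U_K$, with $\omega_1$ nontrivial on $U_{K-1}$. Splitting each of the original functions into its $p$ components with respect to $U_{K-1}$, we find a tuple of level $K-1$. We will lower the level until we reach a contradiction.

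Consider any tuple of level $L$. Since the form is nonzero, the substitution $y \mapsto yu$ shows that $\prod_i\omega_i = 1$. Extend the $\omega_i$ to characters $\chi_i$ of $G$ with $\prod_i\chi_i = 1$. Then $f_i = \chi_ig_i$, where $g_i$ is $U_L$-invariant. On $U_2$ write $\chi_i(u) = \psi(\xi_i\log u)$ with $\sum_i\xi_i = 0$. We have $|\xi_i|_p \leq p^K$, with equality for $i = 1$. Put
$$\mu_j = \sum_{i=1}^s\xi_iz_i^j.$$
The $\mu_j$ satisfy the linear recurrence with characteristic polynomial $\prod_i(x-z_i)$, and $\mu_0 = 0$. So each of them is an integer combination of $\mu_1,\ldots,\mu_{s-1}$.

If $t = (w,\tau)$, where $w$ has length $n \geq 2$, then $B_t(z_i) = B_w(z_i)u_i$ with
\begin{equation} \label{eq:linear}
u_i = \frac{B_\tau(w+p^nz_i)}{B_\tau(w)} \equiv 1 + p^nz_i\phi_\tau(w) \pmod{p^{2n}}.
\end{equation}
Let $\lambda(n) = \max_{1 \leq j < s}|\mu_jp^{nj}|_p$. If $\lambda(n) \leq p^n$, then $\mu_jp^{nj} \in \Z_p$ for all $j \geq s$, and Taylor's formula gives
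\begin{equation} \label{eq:phase}
\prod_{i=1}^s\chi_i(u_i) = \psi\Big( \sum_{j=1}^{s-1}\mu_jp^{nj}\Psi_\tau^{[j]}(w) \Big).
\end{equation}

\emph{Step 1. Every tuple of level $L$ satisfies $|\mu_j|_p \leq p^{jL+o(K)}$ for $1 \leq j < s$.}

Let $L^* = \max_{1 \leq j < s}j^{-1}\log_p|\mu_j|_p$, so that $L^* \leq K$. Suppose that $L^* \geq L + \eta K$ along a subsequence, where $\eta > 0$ is fixed and may be taken small. Put $n = \lfloor L^* - \eta K \rfloor$. Then $L \leq n \leq (1-\eta)K$ and
$$p^{\eta K} \leq \lambda(n) \leq p^{s(\eta K+1)} \leq p^n.$$
The weight $W$ does not depend on $w$, whereas $g_i(yB_t(z_i))$ does not depend on $\tau$. Hence
$$|\Lambda_W(f_1,\ldots,f_s)| \leq \E_w\Big| \E_\tau W\prod_i\chi_i(u_i) \Big|.$$
The right side of \eqref{eq:phase} has period $p^n$ in $w$, so we may let $w$ run over $\Z_p$. Lemma \ref{lem:oscillation} bounds the last expression by $O(p^{-\eta\eta_sK/2})$, contrary to \eqref{eq:large}.

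For the next two steps put $m = \lfloor \gamma K/(10s^2) \rfloor$ and $L' = L - \lfloor m/2 \rfloor$.

\emph{Step 2. If a tuple has level $L \geq K/s$, then for each $i$ there is a character $\omega$ of $U_{L'}$ with $\|P_\omega f_i\|_2 \geq p^{-o(K)}$.}

The argument is the same for every index, so take $i = 1$. Let $n = L-m$. We have $2n \geq L$ and $n - sm \geq (1-\gamma)L$. By Step 1, also $\lambda(n) \leq p^{sm} \leq p^n$. Thus \eqref{eq:phase} shows that
$$V(w,\tau) = W(t)\prod_i\chi_i(u_i)$$
depends on $w$ only through its last $sm$ digits. The same is true of $\phi_\tau(w) \bmod p^m$. By \eqref{eq:linear}, the form $\Lambda_W(f_1,\ldots,f_s)$ equals
$$\E_{w,\tau,y}\,V(w,\tau)\prod_{i=1}^s\chi_i(B_w(z_i))\,g_i\big( yB_w(z_i)(1+p^nz_i\phi_\tau(w)) \big).$$
After the substitution $y \mapsto y(1+p^nz_s\phi_\tau(w))^{-1}$, the factor $g_s$ no longer depends on $\tau$. We remove it by the Cauchy--Schwarz inequality in $(w,y)$, which introduces a second copy $\tau'$ of $\tau$. We then undo the substitution and group the terms according to $h = \phi_{\tau'}(w) - \phi_\tau(w) \bmod p^m$. The result is
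$$|\Lambda_W(f_1,\ldots,f_s)|^2 \leq \E_{h \in \Z/p^m\Z}\,\Lambda_{W_h}(g_{1,h},\ldots,g_{s-1,h}),$$
where
\begin{align*}
g_{i,h}(y) &= g_i(y)\,\overline{g_i\big( y(1+p^n(z_i-z_s)h) \big)}, \\
W_h(t) &= p^m\,V(w,\tau)\,\E_{\tau'}\overline{V(w,\tau')}\,\mathbf{1}\big[ \phi_{\tau'}(w) \equiv \phi_\tau(w)+h \ (\mathrm{mod}\ p^m) \big].
\end{align*}
By Lemma \ref{lem:concentration} we have $|W_h| \leq \rho(m) = p^{o(K)}$. Moreover, $W_h$ is independent of the digits $t_j$ with $j \leq (1-\gamma)L$.

Let $1/\gamma \leq J \leq L$ be an integer with $|z_i-z_j| \leq p^{\gamma J}$ for all $i,j$. For $j = L, L-1, \ldots, J+1$, replace the functions $E_jg_{i,h}$ by $E_{j-1}g_{i,h}$ one at a time. By the induction hypothesis, applied with $j$ in place of $K$, each replacement changes the form by at most $2\rho(m)p^{-\gamma j}$. Hence
$$|\Lambda_W(f_1,\ldots,f_s)|^2 \leq \rho(m)\left( \E_h\|E_Jg_{1,h}\|_2 + O(p^{-\gamma J}) \right).$$
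In view of \eqref{eq:large}, we can choose $J = o(K)$ so that
\begin{equation} \label{eq:lowfreq}
\E_h\|E_Jg_{1,h}\|_2^2 \geq p^{-o(K)}.
\end{equation}

The element $u = 1+p^n(z_1-z_s)h$ is uniform in $U_{n'}/U_L$, where $n' = n + \nu_p(z_1-z_s) \leq L'$. For a character $\chi'$ of $G$ we have
$$\hat g_{1,h}(\chi') = \sum_\chi\hat g_1(\chi\chi')\,\overline{\hat g_1(\chi)}\,\overline{\chi(u)}.$$
Group the characters $\chi$ according to their restriction $\omega$ to $U_{n'}$. Orthogonality and the Cauchy--Schwarz inequality give
$$\E_h|\hat g_{1,h}(\chi')|^2 \leq \sum_\omega\|P_\omega g_1\|_2^2\sum_{\chi|_{U_{n'}} = \omega}|\hat g_1(\chi\chi')|^2 \leq \max_\omega\|P_\omega f_1\|_2^2.$$
Only $|G/U_J| = p^{o(K)}$ characters $\chi'$ contribute to \eqref{eq:lowfreq}, so this maximum is at least $p^{-o(K)}$. Restricting $\omega$ to $U_{L'}$ does not decrease $\|P_\omega f_1\|_2$, and the claim follows.

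\emph{Step 3. If there is a tuple of level $L \geq K/s$, then there is one of level $L'$.}

Define a $1$-bounded function $f_1^*$ by
$$\overline{f_1^*(y)} = \E_tW(t)\prod_{i=2}^sf_i\big( yB_t(z_i)/B_t(z_1) \big).$$
Then $\Lambda_W(f,f_2,\ldots,f_s) = \langle f,f_1^* \rangle$ for every $f$, and $P_{\omega_1}f_1^* = f_1^*$. As $\|f_1^*\|_2 \geq |\langle f_1,f_1^* \rangle|$, the tuple $(f_1^*,f_2,\ldots,f_s)$ has level $L$. Step 2 gives a character $\omega$ of $U_{L'}$ such that
$$\Lambda_W(P_\omega f_1^*,f_2,\ldots,f_s) = \|P_\omega f_1^*\|_2^2 \geq p^{-o(K)}.$$
This $\omega$ extends $\omega_1$, because $P_\omega f_1^* \neq 0$. So after replacing $f_1$ by $P_\omega f_1^*$ the tuple still has level $L$. Treating the other indices in turn in the same way, we obtain a tuple of level $L'$.

After a bounded number of applications of Step 3 we arrive at a tuple of level $L < K/s$. The number
$$\xi_1\prod_{j=2}^s(z_1-z_j) = \sum_{i=1}^s\xi_i\prod_{j=2}^s(z_i-z_j)$$
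is an integer combination of $\mu_1,\ldots,\mu_{s-1}$. Its $p$-adic absolute value is $p^{K-o(K)}$, while by Step 1 it is at most $p^{(1-1/s)K+o(K)}$. This contradiction completes the proof.
\end{proof}

We can now deduce the results of Section \ref{sec:Main}. Let $\Pi$ be the proportion of $n < N$ for which \eqref{eq:valuations} fails at $(cn+d)!$. By Lemma \ref{lem:reduction},
\begin{equation} \label{eq:compare}
\Pi \leq D_{b,k}(N,c,d) \leq \Pi + D_{kl}^*(N,c,d).
\end{equation}
If $l_i(p_i-1) < l(p-1)$, then \eqref{eq:legendre} shows that the $i$-th inequality in \eqref{eq:valuations} fails at $m!$ only for $m \ll k$. In particular, $\Pi \ll k/N$ when $b$ is automatic.

\begin{proof}[Proof of Theorem \ref{thm:beyond}]
By \eqref{eq:compare} it suffices to bound $D_{kl}^*(N,c,d)$ for large $N$. Put $\gamma = \min(\gamma_2,\gamma_3,\gamma_4)$ and let $\delta \leq \gamma/108$. Let $f$ be $1$-bounded and $U_{kl}$-invariant, and let $K_0$ be maximal with $p^{K_0} \leq N^{1/3}$. Write
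$$f = E_{K_0}f + \sum_{K_0 < K \leq kl}(E_K - E_{K-1})f.$$
If $\delta$ is small enough, Proposition \ref{prop:equidistribution}(a) with $\eps = 1/6$ takes care of the first term. There are $O(\log N)$ other terms, each of mean zero. Fix $K$ with $N^{1/3} < p^K \leq N^{1/2+\delta}$ and put $g = \frac12(E_K - E_{K-1})f$. Since we can detect the progression by $c$-th roots of unity and $c \leq N^\delta$, it is enough to prove that
\begin{equation} \label{eq:goal}
\sum_{d \leq m < d+cN}g(m!)\zeta^m \ll cN^{1-3\delta} \qquad (|\zeta| = 1).
\end{equation}

Let $M = \lfloor N^{\gamma/6} \rfloor$, so that $M^2 \leq p^{\gamma K}$. Choose $R$ with $Mp^R \asymp N^{1-3\delta}$. Then $R \geq K$. Apart from $O(N^{1-3\delta})$ terms, the range of summation in \eqref{eq:goal} is a disjoint union of sets
$$\{p^Rz+a : z \in \mathcal{Z},\ 0 \leq a < p^R\},$$
where $\mathcal{Z}$ consists of $M$ consecutive nonnegative integers. Fix such a set and define
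$$g_z(y) = \zeta^{p^Rz}g((p^Rz)!\,y), \qquad Z(y,t) = \E_{z \in \mathcal{Z}}\,g_z(yB_t(z)).$$
The function $Z$ depends only on $y \bmod U_K$ and on $[t]_K$. For $a < p^R$ choose $t(a) \in \Omega$ with $[t(a)]_R = a$. We have
$$(p^Rz+a)! = (p^Rz)!\,a!\,\binom{p^Rz+a}{a}.$$
By Lemma \ref{lem:basic}(a), the mean of $g(m!)\zeta^m$ over our set is therefore at most $\E_{a<p^R}|Z(a!,t(a))|$ in absolute value.

Let $\mu$ be the density of the distribution of $(a! \bmod U_K, [t(a)]_K)$, $a < p^R$, with respect to the uniform measure on $G/U_K \times \{0,\ldots,p^K-1\}$. Since $\|\mu\|_1 = 1$, H\"older's inequality gives
\begin{equation} \label{eq:holder}
\E_{a<p^R}|Z(a!,t(a))| \leq \|\mu\|_{4/3}\|Z\|_4 \leq \left( \|\mu\|_2^2\,\|Z\|_4^4 \right)^{1/4}.
\end{equation}
By Parseval's identity on $G/U_K$, formula \eqref{eq:iterate} and Proposition \ref{prop:operator}(a) with $\eps = \delta/2$,
$$\|\mu\|_2^2 = \sum_{\chi \in \widehat{G/U_K}}\|\cL_\chi^{R-K}1\|_2^2 \ll 1 + p^{2K-R}N^{\delta} \ll MN^{6\delta}.$$
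Next, expand $\|Z\|_4^4$ as an average over quadruples of elements of $\mathcal{Z}$. There are $O(M^2)$ quadruples in which no element occurs exactly once. In any other quadruple we combine the factors with equal $z$. This gives a form $\Lambda_1$ in $2$, $3$ or $4$ functions, one of which is annihilated by $E_{K-1}$. By Proposition \ref{prop:multilinear} its absolute value is at most $p^{-\gamma K} \leq M^{-2}$. Hence $\|Z\|_4^4 \ll M^{-2}$, and \eqref{eq:holder} is
$$\ll (N^{6\delta}/M)^{1/4} \ll N^{-3\delta}.$$
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Here $\Pi \ll (\log N)/N$. Parts (i) and (iii) follow from \eqref{eq:compare} and Proposition \ref{prop:equidistribution}(a),(c) with $K = kl$. For (ii), apply Proposition \ref{prop:equidistribution}(b) with $\zeta = 1$ to the indicator function of $\beta_k^{-1}(a)$. The $O(\log N)$ terms at which \eqref{eq:valuations} fails are negligible, because $f_{b,k}(a)N \gg N^{2/3}$.
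\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
For each index $i \geq 2$ with $l_i(p_i-1) = l(p-1)$, formula \eqref{eq:legendre} gives
\begin{equation} \label{eq:difference}
\nu_{q_i}(m!) - \nu_q(m!) = \kappa_i\log N + \Delta_1(m) - \Delta_i(m) + O(1),
\end{equation}
where $\kappa_i = \frac12(1/\log q - 1/\log q_i)$. We have $\kappa_2 = \kappa$, and $\kappa_i > \kappa$ for the other such indices. The remaining indices contribute $O(k/N)$ to $\Pi$. By Hoeffding's inequality, $\Pi \ll N^{-\delta}$ for $k \leq (\kappa-\eps)\log N$, and $1 - \Pi \ll N^{-\delta}$ for $k \geq (\kappa+\eps)\log N$.

Since $2\kappa\log q < 1$, Proposition \ref{prop:equidistribution}(a) shows that $D_{kl}^*(N,c,d) \ll N^{-\delta}$ for $k \leq (\kappa+\eps_0)\log N$, where $\eps_0 > 0$ is small. Now (i) and (ii) follow from \eqref{eq:compare}. They also give \eqref{eq:gauss} for $|k - \kappa\log N| > \eps_0\log N$. For the other $k$, if $\eps_0$ is small enough, the indices $i \geq 3$ contribute $o(1)$ to $\Pi$. Then \eqref{eq:gauss} follows from \eqref{eq:compare}, \eqref{eq:difference} and Drmota's theorem, as $\Phi$ is continuous.

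To prove (iii), let $\mathcal{A} = \{0 \leq n < N : \beta_k((cn+d)!) = a\}$. Proposition \ref{prop:equidistribution}(b) gives $|\mathcal{A}| \sim f_{b,k}(a)N$ and
$$\E_{n \in \mathcal{A}}\zeta^n = \E_{n<N}\zeta^n + O(N^{-\delta}) \qquad (|\zeta| = 1).$$
Fix $i$ and $\eta > 0$. By Weyl's criterion, the points $(cn+d)/p_i^j$ with $n \in \mathcal{A}$ become equidistributed modulo $1$ as $N \to \infty$, uniformly in $k$, $a$ and $N^\eta \leq p_i^j \leq N^{1-\eta}$. So for fixed $u$, each block of $u$ consecutive base-$p_i$ digits of $cn+d$ in this range is asymptotically uniform. In particular, the mean absolute deviation of its sum from $u(p_i-1)/2$ is $O(\sqrt u)$. Splitting the digits into such blocks, we obtain for large $N$
$$\E_{n \in \mathcal{A}}|\Delta_i(cn+d)| \ll (\eta + u^{-1/2})\log N.$$
As $\eta$ and $u$ are arbitrary, the left side is $o(\log N)$. By \eqref{eq:difference} and Markov's inequality, \eqref{eq:valuations} holds at $(cn+d)!$ for all but $o(|\mathcal{A}|)$ elements $n \in \mathcal{A}$. Lemma \ref{lem:reduction} now gives $A_{b,k}(a;N,c,d) \sim |\mathcal{A}|$.
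\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch20} M. Christ, \emph{On trilinear oscillatory integral inequalities and related topics}, arXiv:2007.12753.

\bibitem{DJS24} J.-M. Deshouillers, P. Jelinek and L. Spiegelhofer, \emph{Binary-ternary collisions and the last significant digit of $n!$ in base $12$}, arXiv:2412.09124.

\bibitem{DL10} J.-M. Deshouillers and F. Luca, \emph{How often is $n!$ a sum of three squares?}, The legacy of Alladi Ramakrishnan in the mathematical sciences, Springer, 2010, pp.~243--251.

\bibitem{DR11} J.-M. Deshouillers and I. Z. Ruzsa, \emph{The least nonzero digit of $n!$ in base $12$}, Publ. Math. Debrecen \textbf{79} (2011).

\bibitem{Dr01} M. Drmota, \emph{The joint distribution of $q$-additive functions}, Acta Arith. \textbf{100} (2001), 17--39.

\bibitem{Fa11} F. Faure, \emph{Semiclassical origin of the spectral gap for transfer operators of a partially expanding map}, Nonlinearity \textbf{24} (2011), 1473--1498.

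\bibitem{Fu70} H. Furstenberg, \emph{Intersections of Cantor sets and transversality of semigroups}, Problems in analysis, Princeton Univ. Press, 1970, pp.~41--59.

\bibitem{Ho63} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Hu26} X. Hu, \emph{Factorial residues modulo a prime: beyond the square-root bound}, arXiv:2608.01781.

\bibitem{Le92} F. Ledrappier, \emph{On the dimension of some graphs}, Contemp. Math. \textbf{135} (1992), 285--293.

\bibitem{Li19} E. Lipka, \emph{Automaticity of the sequence of the last nonzero digits of $n!$ in a fixed base}, J. Th\'eor. Nombres Bordeaux \textbf{31} (2019), 283--291.

\bibitem{Pe19} S. Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. \textbf{168} (2019), 749--774.

\bibitem{Sa16} C. Sanna, \emph{On the $p$-adic valuation of harmonic numbers}, J. Number Theory \textbf{166} (2016), 41--46.

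\bibitem{So19} B. Sobolewski, \emph{On the last nonzero digits of $n!$ in a given base}, Acta Arith. \textbf{191} (2019), 173--189. Statements are numbered as in arXiv:1809.06947.

\bibitem{Ts08} M. Tsujii, \emph{Decay of correlations in suspension semi-flows of angle-multiplying maps}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 291--317.

\bibitem{Wa82} P. Walters, \emph{An introduction to ergodic theory}, Graduate Texts in Mathematics, vol.~79, Springer, 1982.

\end{thebibliography}
\end{document}
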